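\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A two-point maximum principle]{Level sets of harmonic functions \\ and a short proof of a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 35J05, 31B05, 35B50. Keywords: harmonic functions, level sets, two-point function, maximum principle.}

\begin{abstract}
We give a short proof of Weinkove's maximum principle for a two-point function on the level sets of a harmonic function. The proof is the second derivative test, applied with one explicit matrix. It is the same in all dimensions, and it shows that the assumption of a nonvanishing gradient can be dropped.
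\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Harmonic functions often inherit convexity from their domains. For the Green's function of a convex planar domain, convexity of the level curves is classical \cite{A}. The three-dimensional case is due to Gabriel \cite{G}, and convex rings in any dimension, along with certain nonlinear equations, were treated by Lewis \cite{L} and Caffarelli-Spruck \cite{CS}.

Some proofs of such results compare the solution at several points, as in the work of Rosay-Rudin \cite{RR}. Others differentiate the curvature of a level set at one point, as in Korevaar \cite{Ko} and Chang-Ma-Yang \cite{CMY}. We refer to \cite{Ka, Z} for surveys. An approach of the first kind, which applies also to non-convex domains, was found by Weinkove \cite{W}. He proved a maximum principle for
\begin{equation} \label{P}
P(x,y) = (Du(y)-Du(x))\cdot (y-x)
\end{equation}
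under the constraint $u(x)=u(y)$. The sign of $P$ detects whether a level set of $u$ is convex. The purpose of this note is to give a simpler proof of his theorem.

Here is the precise setting. Let $\Omega \subset \R^n$ be a bounded open set and let $u \in C^1(\overline{\Omega})$ be harmonic in $\Omega$. The case considered in \cite{W} is
\begin{equation} \label{ring}
\Omega = \Omega_0 \setminus \overline{\Omega}_1, \qquad u|_{\partial \Omega_0}=0, \qquad u|_{\partial \Omega_1}=1, \qquad Du \neq 0 \ \textrm{ in } \Omega,
\end{equation}
for bounded domains $\Omega_0$, $\Omega_1$ with $\overline{\Omega}_1 \subset \Omega_0$, but our proof does not use (\ref{ring}). Given a smooth function $\psi:[0,\infty) \to \R$ with
\begin{equation} \label{psi}
\psi'(t) - 2t|\psi''(t)| \ge 0,
\end{equation}
put
$$Q(x,y) = P(x,y) + \psi(|y-x|^2), \qquad \Sigma = \{ (x,y) \in \overline{\Omega} \times \overline{\Omega} \ | \ u(x)=u(y) \}.$$
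The interior points of $\Sigma$ are those which lie in $\Omega \times \Omega$, and the remaining points form $\partial \Sigma$. We use the convention $\sup \emptyset = -\infty$.

\begin{theorem} \label{main}
For every open set $U \subset \Omega \times \Omega$,
\begin{equation} \label{mp}
\sup_{\Sigma \cap \overline{U}} Q = \sup_{\Sigma \cap \partial U} Q.
\end{equation}
In particular $\sup_{\Sigma} Q = \sup_{\partial \Sigma} Q$, and no interior point of $\Sigma$ is a strict maximum point of $Q|_{\Sigma}$, even locally.
\end{theorem}

The last two assertions follow from (\ref{mp}) by taking $U$ to be $\Omega \times \Omega$ and a small ball, respectively. In the case (\ref{ring}) they give \cite[Theorem 1.1]{W}.

The only earlier proof we know is the one in \cite{W}. It is based on the method of Rosay-Rudin \cite{RR}, which was later adapted to the heat equation by Chau-Weinkove \cite{CW}. In that method one uses the implicit function theorem to construct a local level-preserving map $x \mapsto y$, checks that it agrees to second order with a harmonic map, and computes the Laplacian of $Q$ along its graph. The differential of the map is a multiple of an isometry which turns every vector through the same angle. Such an isometry is in general available only for even $n$, so for odd $n$ the construction is repeated in $\R^{n+1}$.

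We make two changes. First, we replace the constraint by a penalty term, so that there is no map to construct and critical points of $u$ do no harm. Second, we replace the isometry by a contraction, which has an explicit formula in every dimension. Both devices are familiar in other settings. Penalization is standard for viscosity solutions \cite{CIL}, and testing the Hessian of a two-point function against a well-chosen nonnegative block matrix is the technique of Ishii-Lions \cite{IL} and of the works surveyed in \cite{An}. Our contribution is the observation that the matrix (\ref{A}) below annihilates the Hessians of both $P$ and the penalty term, on all of $\Omega \times \Omega$. This matrix was suggested by the Rosay-Rudin isometry; see Remark \ref{remRR}.

In \cite{W} the two-point function is also used to recover the following estimate of Chang-Ma-Yang \cite{CMY}. We write $\kappa_1$ for the least principal curvature of a level set with respect to the normal $Du/|Du|$.

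\begin{theorem} \label{cmy}
Let $n \ge 2$. Suppose that (\ref{ring}) holds, and that $\Omega_0$ and $\Omega_1$ are convex, with $C^2$ boundaries whose principal curvatures are positive. Then $|Du| \kappa_1 \ge \min_{\partial \Omega} |Du| \kappa_1$ in $\Omega$.
\end{theorem}

We prove Theorem \ref{main} in Section \ref{secproof}. In Section \ref{seccurv} we show that, with a suitable choice of $\psi$, Theorem \ref{cmy} follows from it without the localization used in \cite{W}.

\section{Proof of Theorem \ref{main}} \label{secproof}

Write $h(x,y) = u(x)-u(y)$. For functions of $(x,y)$, the symbols $D$ and $D^2$ denote the gradient and Hessian in all $2n$ variables.

\begin{lemma} \label{lem}
At each point of $\Omega \times \Omega$ there is a nonzero symmetric matrix $A \ge 0$ such that
$$\tr (A \, D^2 P) = 0 \quad \textrm{and} \quad \tr (A \, D^2 (h^2)) = 0.$$
\end{lemma}

\begin{proof}
Fix the point $(x,y)$ and regard $p=Du(x)$ and $q=Du(y)$ as column vectors. Define
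\begin{equation} \label{A}
A = \begin{pmatrix} |q|^2 I & C \\ C^T & |p|^2 I \end{pmatrix}, \quad \textrm{where } C = (p \cdot q) I + pq^T - qp^T.
\end{equation}
For $\xi, \eta \in \R^n$ we have
$$\xi \cdot C\eta = (p\cdot q)(\xi \cdot \eta) + \sum_{i<j} (p_iq_j - p_jq_i)(\xi_i \eta_j - \xi_j \eta_i).$$
The Cauchy-Schwarz inequality and Lagrange's identity
$$(p \cdot q)^2 + \sum_{i<j} (p_iq_j-p_jq_i)^2 = |p|^2|q|^2,$$
used also for $\xi$ and $\eta$, give $|\xi \cdot C \eta| \le |p||q||\xi||\eta|$. So the quadratic form of $A$ at $(\xi,\eta)$ is at least $(|q||\xi| - |p||\eta|)^2$, and $A \ge 0$.

Since $u$ is harmonic,
$$\Delta_x P = 2 \Delta u(x) - (y-x) \cdot D\Delta u(x) = 0,$$
and $\Delta_y P=0$ by symmetry. The mixed derivatives
$$P_{x_i y_j} = -u_{ij}(x) - u_{ij}(y)$$
form a trace-free symmetric matrix, while $C$ is a multiple of $I$ plus a skew-symmetric matrix. Hence
$$\tr(A\, D^2P) = |q|^2 \Delta_x P + |p|^2 \Delta_y P + 2 \sum_{i,j} C_{ij} P_{x_iy_j} = 0.$$
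Likewise $\tr (A \, D^2h)=0$, because $\Delta_x h$, $\Delta_y h$ and $h_{x_iy_j}$ all vanish. Moreover $Cq = |q|^2 p$ and $C^Tp = |p|^2 q$, so $Dh=(p,-q)$ is in the kernel of $A$. Therefore
$$\tr (A \, D^2(h^2)) = 2h \tr (A \, D^2 h) + 2\, Dh \cdot A\, Dh = 0.$$

Finally, $A \neq 0$ unless $p=q=0$. In that case $Dh=0$, so the identity matrix can be used instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (\ref{mp}) fails. Then for small $\delta>0$ the function $Q_{\delta} = Q + \delta (|x|^2+|y|^2)$ satisfies
$$m := \max_{\Sigma \cap \overline{U}} Q_{\delta} > \sup_{\Sigma \cap \partial U} Q_{\delta}.$$
Thus $h$ has no zero on the compact set $\partial U \cap \{ Q_{\delta} \ge m \}$, and for a large constant $k>0$,
$$F := Q_{\delta} - k h^2 < m \quad \textrm{on } \partial U.$$
On the other hand $\max_{\overline{U}} F \ge m$, since $F=Q_{\delta}$ on $\Sigma$. So $F$ has a maximum at a point of the open set $U$, where $D^2 F \le 0$.

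The Hessian of $z \mapsto \psi(|z|^2)$ is $2\psi' I + 4 \psi'' zz^T$, which is nonnegative by (\ref{psi}). Hence $\Psi(x,y) = \psi(|y-x|^2)$ is convex. With $A$ given by Lemma \ref{lem} at the maximum point, we obtain
$$0 \ge \tr(A \, D^2F) = \tr (A \, D^2 \Psi) + 2\delta \tr A > 0,$$
a contradiction.
\end{proof}

\begin{remark} \label{remRR}
Suppose that $p$ and $q$ are linearly independent and make an angle $\theta$. On the plane they span, $C^T/(|p||q|)$ is the rotation taking $p/|p|$ to $q/|q|$, and agrees with the isometry used in \cite{RR, W}. On the orthogonal complement that isometry consists of further planar rotations through $\theta$, which is why the dimension has to be even. We keep only their symmetric part $(\cos \theta) I$.
\end{remark}

\begin{remark}
The same proof gives (\ref{mp}) with $Q$ replaced by $\pm P + \Psi$, for any convex function $\Psi \in C^2(\R^{2n})$.
\end{remark}

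\section{From Two Points to One} \label{seccurv}

To pass to the curvature we choose $\psi(|z|^2)$ to be approximately quadratic near $z=0$ and to grow linearly, with small slope, away from it.

\begin{proof}[Proof of Theorem \ref{cmy}]
Since $0<u<1$ in $\Omega$, the set $\partial \Sigma$ consists of the pairs $(x,y)$ with both points on the same $\partial \Omega_i$. By the Hopf lemma, $Du = |Du| \nu \neq 0$ on $\partial \Omega_i$, where $\nu$ is the unit normal pointing into $\Omega_i$. Hence $a := \min_{\partial \Omega} |Du|\kappa_1$ is positive, and on $\partial \Sigma$,
\begin{equation} \label{bdry}
-P(x,y) = |Du(x)| \, \nu(x) \cdot (y-x) + |Du(y)| \, \nu(y) \cdot (x-y).
\end{equation}

Fix $b \in (0,a)$. As $\partial \Omega_i$ is compact and $C^2$, Taylor's theorem gives
$$\nu(x) \cdot (y-x) \ge \big( \tfrac{1}{2} \kappa_1(x) - o(1) \big) |y-x|^2,$$
uniformly for $x,y \in \partial \Omega_i$ as $|y-x| \to 0$. By (\ref{bdry}) there is $r>0$ such that $P \le -b|y-x|^2$ on $\partial \Sigma \cap \{ |y-x| \le r \}$. On the compact set $\partial \Sigma \cap \{ |y-x| \ge r \}$, strict convexity makes (\ref{bdry}) positive, so there $P \le -2b \ve |y-x|$ for some $\ve>0$. Now take
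$$\psi(t) = 2b\ve \big( \sqrt{\ve^2+t} - \ve \big).$$
This satisfies (\ref{psi}), since $\psi'(t) - 2t|\psi''(t)| = b\ve^3 (\ve^2+t)^{-3/2}$. Also $\psi(t) \le \min (bt, 2b\ve \sqrt{t})$, so $Q \le 0$ on $\partial \Sigma$. By Theorem \ref{main}, $Q \le 0$ on $\Sigma$.

Given $x \in \Omega$ and a unit vector $e \perp Du(x)$, let $y(s) = x+se+O(s^2)$ be a curve in the level set through $x$. Since $\psi(0)=0$ and $\psi'(0)=b$,
$$0 \ge \lim_{s \to 0} s^{-2} Q(x,y(s)) = e \cdot D^2u(x)\, e + b.$$
The second fundamental form of the level set is the restriction of $-D^2u/|Du|$ to its tangent space. Thus $|Du|\kappa_1 \ge b$ at $x$, and we let $b \to a$.
\end{proof}

\end{document}
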